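\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\lE}{\mathbb E^{\log}}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
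\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multiple ergodic theorems for general multiplicative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiple ergodic averages along ratios of linear forms with a common denominator converge in the mean, for every measure preserving action of the multiplicative group of positive rationals. Results of this kind for several functions were previously available for finitely generated actions. The main step is a structure theorem for arbitrary actions: every bounded function is the sum of a function whose orbits are Gowers uniform and a function whose orbits are close, at every large scale, to nilsequences of bounded complexity. We also show that convergence can fail for products of linear forms.
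\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A theorem of B.~Host and B.~Kra~\cite{HK05} states that for a measure preserving transformation $T$ and bounded functions $F_1,\ldots,F_\ell$, the averages of $T^nF_1\cdots T^{\ell n}F_\ell$ converge in the mean. We study what happens when the acting group is multiplicative, while the patterns and the averaging remain additive.

A \emph{multiplicative action} is a family $(T_r)_{r\in\Q_+}$ of invertible measure preserving transformations of a probability space $(X,\CX,\mu)$ such that $T_{rr'}=T_r\circ T_{r'}$. Such actions model sets of positive multiplicative density, and they underlie the work on partition regularity of quadratic equations in \cite{FH17a,FKM25}. The first convergence question about them is whether the averages
\begin{equation}\label{E:basic}
\frac1{N^2}\sum_{m,n=1}^N\int T_mF_0\cdot T_{m+n}F_1\cdots T_{m+\ell n}F_\ell\,d\mu
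\end{equation}
have a limit.

For $\ell=1$ the spectral theorem turns this into a question about multiplicative functions, which is answered by results of N.~Frantzikinakis and B.~Host~\cite{FH16}. For $\ell\geq2$ there is no such reduction. Frantzikinakis~\cite{Fr25} proved convergence for \emph{finitely generated} actions, meaning that only finitely many transformations occur among the $T_p$ with $p$ prime. This class was introduced by V.~Bergelson and F.~Richter~\cite{BR22}, and it is also the setting of the recent convergence theorem for commuting actions in \cite{CKT26}.

The argument in \cite{Fr25} rests on an inverse theorem: if the averages of $T_nF$ vanish along all arithmetic progressions, then the sequences $n\mapsto F(T_nx)$ are Gowers uniform on average. This is false for general actions, for which both the convergence of \eqref{E:basic} and the corresponding structure theory were left open. The following are model cases of our results.

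\begin{theoremA}
For every multiplicative action and all $F_0,\ldots,F_\ell\in L^\infty(\mu)$, the averages \eqref{E:basic} converge. In fact, the averages
$$
\frac1{N^2}\sum_{m,n=1}^N T_{(m+n)/m}F_1\cdots T_{(m+\ell n)/m}F_\ell
$$
converge in $L^2(\mu)$.
\end{theoremA}

The division by $m$ cannot be omitted, because the averages of $n^{it}$ do not converge for $t\neq0$.

\begin{theoremB}
For every multiplicative action, $s\in\N$, and $F\in L^\infty(\mu)$, we can write $F=F_{\rm st}+F_{\rm un}$ with $F_{\rm st},F_{\rm un}\in L^\infty(\mu)$, in such a way that the following hold.
\begin{enumerate}[(i)]
\item The $U^{s+1}[N]$-norm of $n\mapsto F_{\rm un}(T_nx)$ tends to $0$ in $L^1(\mu)$.
\item For every $\ve>0$ and all large $N$, the sequence $(F_{\rm st}(T_nx))_{n\leq N}$ is within $\ve$, in mean square over $x$ and $n$, of an $s$-step nilsequence whose complexity is bounded independently of $x$ and $N$.
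\end{enumerate}
\end{theoremB}

Our plan is the one used by Frantzikinakis and Host in \cite{FH17b} for ergodic averages with multiplicative weights. They split a multiplicative function into a structured and a Gowers uniform part, discard the uniform part, and prove convergence for the structured part. We do the same for the operator valued multiplicative function $n\mapsto T_n$. In \cite{FH17b} the structured part is nearly periodic, and mean value theorems determine how it varies with $N$. Here the inverse theorem for the Gowers norms gives a decomposition for each $x$ and $N$ separately, and the difficulty is to relate different scales.

We do this with the identity $F(T_m(T_nx))=F(T_{mn}x)$. An approximation at a very large scale, restricted to the multiples of $n$, gives a candidate approximation at a much smaller scale. If $n$ has no small prime factors and $m$ is averaged logarithmically, then $mn$ behaves like a typical integer, so the candidates are as good as the original. If the original is nearly the best over all scales, convexity forces the candidates to agree. This shows that the structured part comes from a single function on $X$. An equidistribution result for nilsequences then removes the logarithmic averaging, and shows that all large scales have the same statistics.

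Two of the devices are classical. The factorization of an integer into a smooth and a rough part is used as in H.~Daboussi's proof of the prime number theorem~\cite{Da84}; see also \cite{DI92}. The passage from logarithmic to ordinary averages through the weight $\sum_{p\mid m}\log p$ goes back to Chebyshev, and is used as in the work of E.~Wirsing~\cite{Wi67}.

\subsection{Structure and convergence results}
Throughout, $(T_r)$ is an arbitrary multiplicative action on $(X,\CX,\mu)$, and we write
$$F_x(n):=F(T_nx).$$
A \emph{factor} is a sub-$\sigma$-algebra invariant under all $T_r$. The Gowers norms, and the class $\Nil_D$ of nilsequences of degree $s$ and complexity at most $D$, are defined in Section~\ref{S:ingredients}. Our first result contains Theorem~B.

\begin{theorem}\label{T:structure}
For every $s\in\N$ there is a factor $\CZ_s$ such that the following hold for every $F\in L^\infty(\mu)$.
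\begin{enumerate}[(i)]
\item $\E(F|\CZ_s)=0$ if and only if $\int\norm{F_x}_{U^{s+1}[N]}\,d\mu(x)\to0$ as $N\to\infty$.
\item $F$ is $\CZ_s$-measurable if and only if for every $\ve>0$ there is $D$ such that, for all large $N$,
$$
\int\inf_{\phi\in\Nil_D}\E_{n\in[N]}|F_x(n)-\phi(n)|^2\,d\mu(x)\leq\ve.
$$
\end{enumerate}
In both parts, it suffices that the condition hold along some sequence of $N$ tending to infinity.
\end{theorem}

\begin{remarks}
$\bullet$ For finitely generated actions all these factors coincide, by \cite{Fr25}. In general they are distinct. Let $X$ be the dual group of $(\Q,+)$, let $T_rx=r^sx$, and let $F(x)$ be the value of the character $x$ at $1$. Then $F_x(n)=\e(n^s\alpha)$ with $\alpha$ uniformly distributed. So $F$ is $\CZ_s$-measurable, and for $s\geq2$ it is orthogonal to $L^2(\CZ_{s-1})$.

$\bullet$ The nilsequence in (ii) must be allowed to depend on $N$. On $[0,1)\times\widehat\Q^{\Z}$ let
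$$
T_r\big(u,(y_j)_j\big)=\big(\{u+\log r\},(r\,y_{j+\lfloor u+\log r\rfloor})_j\big).
$$
This action has orbits of the form $\e(n\alpha_{\lfloor u+\log n\rfloor})$ with independent frequencies $\alpha_j$.

$\bullet$ The theorem describes $\CZ_s$ through its orbits. We do not classify these factors up to isomorphism.
\end{remarks}

The next result contains Theorem~A. All linear forms in this article are homogeneous and have integer coefficients.

\begin{theorem}\label{T:convergence}
Let $\Omega\subset\R^d$ be a bounded convex set with non-empty interior, and let $L_0,\ldots,L_\ell$ be linear forms that are positive on $\Omega$. Then for all $F_1,\ldots,F_\ell\in L^\infty(\mu)$ the averages
$$
\E_{m\in N\Omega\cap\Z^d}\prod_{j=1}^\ell T_{L_j(m)/L_0(m)}F_j
$$
converge in $L^2(\mu)$ as $N\to\infty$.
\end{theorem}

\begin{corollary}\label{C:limits}
With the same notation, the functions $\E_{m\in N\Omega\cap\Z^d}\prod_{j=1}^\ell T_{L_j(m)}F_j$ converge in distribution. Furthermore, for every $F\in L^\infty(\mu)$ and $s\in\N$, the limit of $\int\norm{F_x}_{U^{s+1}[N]}^{2^{s+1}}\,d\mu(x)$ exists.
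\end{corollary}

We call $F$ \emph{aperiodic} if $\E_{n\in[N]}T_{an+b}F\to0$ in $L^2(\mu)$ for all $a,b\in\N$. The next result shows that aperiodicity can fail to imply uniformity only in the presence of mixing.

\begin{theorem}\label{T:mixing}
If $F\in L^\infty(\CZ_s)$ is aperiodic, then
$$
\lim_{N\to\infty}\E_{m,n\in[N]}\Big|\int T_mF\cdot\overline{T_nF}\,d\mu\Big|^2=0.
$$
Consequently, if no non-zero bounded function has this property, then every bounded aperiodic function satisfies the conditions in Theorem~\ref{T:structure}(i) for all $s$.
\end{theorem}

\subsection{Products of linear forms}
For a single function, the results of \cite{FH16,Fr25} also cover iterates that are ratios of products of equally many linear forms. Theorem~\ref{T:convergence} has no such extension.

\begin{theorem}\label{T:divergence}
Let $R(m,n):=mn/(m+n)^2$. There exist a multiplicative action and functions $F_0,\ldots,F_3\in L^\infty(\mu)$ for which the averages
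$$
\E_{m,n\in[N]}\int F_0\cdot T_{R(m,n)}F_1\cdot T_{R(m,n)^2}F_2\cdot T_{R(m,n)^3}F_3\,d\mu
$$
do not converge.
\end{theorem}

Our methods leave the intermediate case undecided.

\begin{problem*}
Let $R_1,R_2$ be ratios of products of equally many linear forms that are positive on $\N^2$. Do the averages $\E_{m,n\in[N]}T_{R_1(m,n)}F_1\cdot T_{R_2(m,n)}F_2$ converge weakly for every multiplicative action?
\end{problem*}

\subsection{Notation and conventions}
We write $[N]:=\N\cap[1,N]$, $\e(t):=e^{2\pi it}$, and $T_rF:=F\circ T_r$. For a finite set $A$, the average over $A$ is $\E_{n\in A}$, and the average with weights proportional to $1/n$ is $\lE_{n\in A}$. The condition $n\sim M$ means $M<n\leq2M$. The letter $p$ denotes a prime. The integer $s\geq1$ is fixed, and all constants may depend on it.

\section{Main ingredients}\label{S:ingredients}

\subsection{Nilsequences}
We use the terminology of \cite{GT12a} for filtered nilmanifolds $G/\Gamma$, polynomial sequences, and rational subgroups and points. The groups in the filtration are connected and simply connected. Each nilmanifold carries a Mal'cev basis, which determines a right invariant metric on $G$ and a metric on $G/\Gamma$.

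There are countably many filtered nilmanifolds of degree at most $s$, and we enumerate them. We let $\Nil_D$ consist of the sequences $\Phi(g(n)\Gamma)$, where $G/\Gamma$ is among the first $D$, the map $g\colon\Z\to G$ is polynomial, and $\Phi$ has supremum and Lipschitz constant at most $D$. Nilsequences on $\Z^d$ are defined in the same way. We use the following standard properties.

\begin{enumerate}[(N1)]
\item If $\phi\in\Nil_D$, then $n\mapsto\phi(an+b)$ belongs to $\Nil_D$ for all $a,b\in\Z$.
\item A fixed Lipschitz function of finitely many elements of $\Nil_D$ has bounded complexity. This covers sums, products, and \emph{truncation}, that is, the nearest point projection onto a disc.
\item For fixed $t\in\N$ and $\phi\in\Nil_D$, the sequence $\one_{t\mid n}\,\phi(n/t)$ has bounded complexity. On $[CM]$, a fixed Lipschitz function of $n/M$ agrees with a nilsequence whose complexity is independent of $M$.
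\end{enumerate}

\begin{definition}
We let $\Loc_D$ consist of the sequences $\psi\colon\N\to\C$ that agree, on every interval $(M,2M]$, with some element of $\Nil_D$.
\end{definition}

By (N1), the class $\Loc_D$ is invariant under $\psi(n)\mapsto\psi(tn)$ for all $t\in\N$. A partition of unity shows that on intervals $(M,CM]$ its elements agree with nilsequences of complexity $O_{C,D}(1)$.

Conversely, suppose that an element of $\Nil_D$ is given on each block $(\theta2^j,\theta2^{j+1}]$. Multiply it by a Lipschitz cut-off that vanishes at the endpoints and equals $1$ outside a proportion $\eta$ of the block. The resulting sequence belongs to $\Loc_{D'}$, where $D'$ depends only on $D$ and $\eta$. We call this operation \emph{gluing}.

The restrictions of elements of $\Nil_D$ to a finite set form a separable space. Hence all infima and suprema over $\Nil_D$ below are measurable in $x$, and near extremizers can be chosen measurably.

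\subsection{Gowers norms and estimates}
For $a\colon[N]\to\C$, the quantity $\norm a_{U^{s+1}[N]}^{2^{s+1}}$ is the average of
$$\prod_{\omega\in\{0,1\}^{s+1}}\mathcal C^{|\omega|}a(n+\omega\cdot h)$$
over all $(n,h)$ for which every argument lies in $[N]$. Here $\mathcal C$ is complex conjugation.

\begin{theorem}[Green, Tao, Ziegler]\label{T:inverse}
Let $\ve>0$.
\begin{enumerate}[(i)]
\item There is $D$ such that if $|a|\leq1$ and $\norm a_{U^{s+1}[N]}\geq\ve$, then $|\E_{n\in[N]}a(n)\overline{\phi(n)}|\geq1/D$ for some $\phi\in\Nil_D$ with $|\phi|\leq1$.
\item For every $D$ there is $c>0$ such that if $\E_{n\in[N]}|a(n)|\leq1$ and $|\E_{n\in[N]}a(n)\overline{\phi(n)}|\geq\ve$ for some $\phi\in\Nil_D$, then $\norm a_{U^{s+1}[N]}\geq c$.
\end{enumerate}
\end{theorem}

Part (i) is the main result of \cite{GTZ12}. Part (ii) is \cite[Corollary~11.6]{GT10}, combined with the lifting of polynomial to linear nilsequences in \cite[Appendix~C]{GTZ12}.

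Let $L_0,\ldots,L_\ell$ be linear forms on $\Z^d$. Let $V\colon\R^d\to\R$ be Riemann integrable, with bounded support, and zero wherever some $L_j$ is not positive. We put
\begin{equation}\label{E:Lambda}
\Lambda_M(a_0,\ldots,a_\ell):=M^{-d}\sum_{m\in\Z^d}V(m/M)\prod_{j=0}^\ell a_j(L_j(m)).
\end{equation}
The next estimate follows from \cite[Proposition~7.1]{GT10} on approximating $V$ by step functions.

\begin{lemma}[Generalized von Neumann estimate]\label{L:vN}
Suppose that the forms are pairwise independent, that they are at most $C$ on the support of $V$, and that $s\geq\ell-1$. For every $\ve>0$ there is $c>0$ such that the following holds for large $M$. If all $a_j$ are bounded by $1$ and $\min_j\norm{a_j}_{U^{s+1}[CM]}\leq c$, then $|\Lambda_M(a_0,\ldots,a_\ell)|\leq\ve$.
\end{lemma}

\subsection{Equidistribution on nilmanifolds}
A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$. For a real polynomial $\pi(k)=\sum_Ic_Ik^I$ on $\Z^d$ we let
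$$\norm\pi_{C^\infty[Y]}:=\max_{I\neq0}Y^{|I|}\dist(c_I,\Z).$$

\begin{theorem}[Green, Tao]\label{T:GT}
Fix a filtered nilmanifold $G/\Gamma$, $d\in\N$, and $C\geq1$.
\begin{enumerate}[(i)]
\item There are a constant $C'$ and a finite set of non-trivial horizontal characters with the following property for large $Y$. Let $g\colon\Z^d\to G$ be polynomial. Let $A$ be the intersection of a cube of side at least $Y/C$ inside $[-CY,CY]^d$ with a coset of $q\Z^d$, where $q\leq C$. If
$$\Big|\E_{k\in A}\Phi(g(k)\Gamma)-\int\Phi\Big|\geq1/C$$
for some $\Phi$ of Lipschitz norm at most $C$, then $\norm{\eta\circ g}_{C^\infty[Y]}\leq C'$ for some $\eta$ in this set.
\item Let $Y_i\to\infty$ and let $g_i\colon\Z^d\to G$ be polynomial. Along a subsequence we have $g_i=\epsilon_ig_i'\gamma_i$, where:
\begin{itemize}
\item $\epsilon_i$ is bounded and $O(1/Y_i)$-Lipschitz on $[-CY_i,CY_i]^d$;
\item $\gamma_i(k)\Gamma$ is a periodic sequence of rational points that does not depend on $i$;
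\item $g_i'$ is polynomial with values in a fixed connected rational subgroup $G'$, and $\norm{\eta\circ g_i'}_{C^\infty[Y_i]}\to\infty$ for every non-trivial horizontal character $\eta$ of $G'/(G'\cap\Gamma)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~8.6]{GT12a} after an affine change of variables. Part (ii) follows by applying \cite[Proposition~9.2]{GT12a} at most $\dim G$ times, passing to a subsequence each time. We need only boxes with equal sides, for which these results are proved in the erratum to \cite{GT12a}.

\subsection{Logarithmic means and rough numbers}
Fix a non-principal ultrafilter on $\N$. For a bounded sequence $a$, let $\LL a=\LL_ka(k)$ be the limit of $\lE_{k\in[K]}a(k)$ along it. For $t\in\N$ we have
\begin{equation}\label{E:dilation}
\LL_k\big(\one_{t\mid k}\,a(k)\big)=t^{-1}\LL_ka(tk),\qquad
\LL a=\LL_M\lE_{k\sim M}a(k)=\LL_M\E_{k\in[M]}a(k).
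\end{equation}

Let $R_P$ be the set of integers with no prime factor $p\leq P$. Its density is $\sigma_P:=\prod_{p\leq P}(1-1/p)\asymp1/\log P$. We write
$$\LL_{n\in R_P}a(n):=\LL(a\one_{R_P})/\sigma_P.$$
Every $k\in\N$ factors uniquely as $k=k_Pn$, where $n\in R_P$ and $k_P$ is \emph{$P$-smooth}, that is, all its prime factors are at most $P$. We let
$$
I_P:=\N\cap(P^{1/3},P^{2/3}],\qquad E_P:=\{k\in\N\colon k_P\in I_P\},\qquad\rho_P:=\one_{E_P}/\LL\one_{E_P}.
$$

\begin{lemma}\label{L:Daboussi}
Let $a$ be a bounded sequence and let $P$ be large.
\begin{enumerate}[(i)]
\item If $a\geq0$, then $\sum_{m\leq P}m^{-1}\LL_{n\in R_P}a(mn)\ll\log P\cdot\LL a$.
\item The sequences $\rho_P$ are periodic and uniformly bounded, and
$$\LL(a\rho_P)=\lE_{m\in I_P}\LL_{n\in R_P}a(mn).$$
\item If $\lambda$ is a linear functional on periodic sequences with $|\lambda(b)|\ll\LL|b|$, then $\lambda(\rho_P)\to\lambda(1)$. In particular, $\LL(a\rho_P)\to\LL a$.
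\end{enumerate}
\end{lemma}

\begin{proof}
For $P$-smooth $m$, \eqref{E:dilation} gives
\begin{equation}\label{E:smoothpart}
\LL_k\big(\one_{k_P=m}\,a(k)\big)=\frac{\sigma_P}m\,\LL_{n\in R_P}a(mn).
\end{equation}
Summing over $m$ proves (i) and (ii). In particular,
$$\LL\one_{E_P}=(\tfrac13+o(1))\,\sigma_P\log P\asymp1.$$

If $b$ has period $q\leq P$, then every $n\in R_P$ is invertible modulo $q$, so (ii) shows that $\LL(b\rho_P)\to\LL b$. Being uniformly bounded, the $\rho_P$ therefore converge weakly to $1$ in $L^2(\widehat\Z)$, where $\widehat\Z$ is the profinite completion of $\Z$. The functional $\lambda$ is continuous on this space, and (iii) follows.
\end{proof}

\begin{lemma}\label{L:rough}
For every $D$ we have
$$
\lim_{w\to\infty}\ \sup_{P\geq w}\ \limsup_{N\to\infty}\ \sup_{\phi\in\Nil_D}
\Big|\lE_{n\sim N,\,n\in R_P}\phi(n)-\lE_{n\sim N,\,n\in R_w}\phi(n)\Big|=0.
$$
\end{lemma}

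\begin{proof}
Let $W:=\prod_{p\leq w}p$ and let $b$ be coprime to $W$. The sequence
$$\nu(j):=(\sigma_w/\sigma_P)\,\one_{R_P}(Wj+b)$$
is periodic with mean $1$. The forms $j+\omega\cdot h$, $\omega\in\{0,1\}^{s+1}$, are pairwise independent modulo every prime. By the Chinese remainder theorem, the mean of $\prod_\omega\nu(j+\omega\cdot h)$, with $\omega$ running over any subset of $\{0,1\}^{s+1}$, is
$$\prod_{w<p\leq P}\big(1+O(p^{-2})\big)=1+O(1/w).$$
Hence on long intervals $\norm{\nu-1}_{U^{s+1}}^{2^{s+1}}\ll1/w$, while $|\nu-1|$ has bounded mean. Apply Theorem~\ref{T:inverse}(ii) to $\nu-1$ and $j\mapsto\phi(Wj+b)$, absorbing the logarithmic weight by (N3), and average over $b$.
\end{proof}

\subsection{Multiplicative functions}
The following facts are needed only for Theorems~\ref{T:mixing} and~\ref{T:divergence}.

\begin{theorem}\label{T:multiplicative}
Let $f\colon\N\to\C$ be multiplicative with $|f|\leq1$.
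\begin{enumerate}[(i)]
\item {\rm(Hal\'asz~\cite{Ha68})} The sequence $|\E_{n\in[N]}f(n)|$ converges.
\item {\rm(Frantzikinakis, Host~\cite{FH17a})} If $f\chi$ has mean zero for every Dirichlet character $\chi$, then $\norm f_{U^{s+1}[N]}\to0$.
\item {\rm(Montgomery, Vaughan~\cite{MV77})} For every $\ve>0$ there is $Q$, independent of $f$, such that for $N\geq Q$ the inequality $|\E_{n\in[N]}f(n)\e(n\alpha)|\geq\ve$ implies that $\dist(q\alpha,\Z)\leq Q/N$ for some $q\in[Q]$.
\end{enumerate}
\end{theorem}

\section{Proof of main results}

\subsection{Arrays}
An \emph{array} is a bounded measurable function $a\colon X\times\N\to\C$. We put $Q_a(k):=\int|a(x,k)|^2\,d\mu(x)$ and
$$
\norm a_M^2:=\lE_{k\sim M}Q_a(k),\qquad[a]_P^2:=\lE_{k\in I_P}Q_a(k),\qquad\norm a^2:=\LL Q_a.
$$
Then $\norm a^2=\LL_M\norm a_M^2$. Also, uniformly over arrays with a given bound,
\begin{equation}\label{E:window}
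[a]_P^2=\lE_{M\in I_P}\norm a_M^2+o_{P\to\infty}(1).
\end{equation}

Let $\CH$ be the Hilbert space obtained from the arrays and the seminorm $\norm\cdot$ by taking the quotient and completing. We identify $F\in L^\infty(\mu)$ with the array $F(T_kx)$. This embeds $L^2(\mu)$ isometrically in $\CH$. For $t\in\N$ we let
$$a^{(t)}(x,k):=a(T_t^{-1}x,tk).$$
Then $Q_{a^{(t)}}(k)=Q_a(tk)$, and multiplicativity of the action says that $F^{(t)}=F$. By Lemma~\ref{L:Daboussi},
\begin{equation}\label{E:typical}
\LL_{n\in R_P}[a^{(n)}]_P^2=\norm{a\rho_P^{1/2}}^2\longrightarrow\norm a^2\qquad(P\to\infty).
\end{equation}
Since the $\rho_P$ are uniformly bounded, $\norm{a\rho_P^{1/2}}\to\norm a$ for all $a\in\CH$.

A \emph{nil-array of complexity $D$} is an array $\psi$ with $\psi(x,\cdot)\in\Loc_D$ for all $x$. If $\psi$ is such an array, then so is $\psi^{(t)}$ for every $t$, with the same $D$. Let $\CN\subset\CH$ be the closure of the space of nil-arrays, and let $\Pi$ be the orthogonal projection onto $\CN$.

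By \eqref{E:dilation}, the map $a\mapsto a^{(t)}$ is a bounded operator on $\CH$. Its adjoint sends $b$ to the array $t\one_{t\mid k}\,b(T_tx,k/t)$. By (N1) and (N3) both operators preserve $\CN$, so they commute with $\Pi$. Therefore,
\begin{equation}\label{E:invariant}
(\Pi F)^{(t)}=\Pi F\quad\text{for all }F\in L^2(\mu)\text{ and }t\in\N.
\end{equation}

\subsection{Construction of the factor}
For $F\in L^\infty(\mu)$ let
$$
d_D(M):=\int\inf_{\phi\in\Nil_D}\lE_{k\sim M}|F_x(k)-\phi(k)|^2\,d\mu(x),\qquad
\delta(F):=\inf_D\liminf_{M\to\infty}d_D(M).
$$
We first show that structure at a sparse sequence of scales forces structure at most scales.

\begin{lemma}\label{L:descent}
We have $\delta(F)=\norm{F-\Pi F}^2$.
\end{lemma}

\begin{proof}
If $\psi$ is a nil-array of complexity $D$, then $\norm{F-\psi}_M^2\geq d_D(M)$ for all $M$. Hence $\norm{F-\Pi F}^2\geq\delta(F)$.

For the converse, fix $D$ and suppose that $d_D(N_i)\to c$, where $N_i\to\infty$. Choose arrays $\psi_i$ with $\psi_i(x,\cdot)\in\Nil_D$ and $\norm{F-\psi_i}_{N_i}^2\to c$, and let $u_i:=Q_{F-\psi_i}$. After passing to a subsequence, the limit
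$$\lambda(b):=\lim_{i\to\infty}\lE_{k\sim N_i}u_i(k)b(k)$$
exists for every periodic $b$. We have $\lambda(1)=c$ and $|\lambda(b)|\ll_{D,F}\LL|b|$.

For every $n\in\N$ and $M\geq1$,
$$\lE_{m\sim M}u_i(mn)=\norm{F-\psi_i^{(n)}}_M^2\geq d_D(M).$$
Fix $P$. Use this inequality with $M=N_i/n$, for those $n\in R_P$ with $P^{1/3}\leq N_i/n\leq P^{2/3}/2$. The products $mn$ that occur are distinct elements of $E_P\cap(N_i,2N_i]$. Thus
$$
\sum_{k\sim N_i,\,k\in E_P}\frac{u_i(k)}k\geq\big(\log2-o_{P\to\infty}(1)\big)\sum_n\frac{d_D(N_i/n)}n.
$$
Since $d_D$ is a step function and $R_P$ is periodic, letting $i\to\infty$ gives
$$
\lambda(\one_{E_P})\geq(1-o_{P\to\infty}(1))\,\sigma_P\int_{P^{1/3}}^{P^{2/3}/2}d_D(M)\,\frac{dM}M.
$$
By Lemma~\ref{L:Daboussi}(iii), the left side is $(c/3+o(1))\,\sigma_P\log P$. So the logarithmic average of $d_D$ over $[K,K^2]$ is at most $c+o(1)$ as $K\to\infty$. The same then holds over $[1,K]$.

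Let $\ve>0$. We have $|d_D(M)-d_D(M')|\ll_{D,F}|\log(M/M')|+o(1)$. Averaging over $\theta$ in a sufficiently fine finite subset of $[1,2)$, we find $\theta$ such that the mean of $d_D(\theta2^j)$ over $j$, taken along our ultrafilter, is at most $c+\ve$. Gluing near minimizers on the blocks $(\theta2^j,\theta2^{j+1}]$ gives a nil-array $\psi$ with $\norm{F-\psi}^2\leq c+2\ve$. Hence $\norm{F-\Pi F}^2\leq c$, as required.
\end{proof}

Let $\CG\subset\CH$ be the closed span of the arrays $\one_{t\mid k}\,G(T_kx)$, where $t\in\N$ and $G\in L^\infty(\mu)$.

\begin{lemma}\label{L:rigidity}
\begin{enumerate}[(i)]
\item For every array $a$ and all arrays $b_P$,
$$\dist(a,\CG)^2\leq\liminf_{P\to\infty}\LL_{n\in R_P}[a^{(n)}-b_P]_P^2.$$
\item If $a\in\CG$ and $a^{(t)}=a$ for all $t\in\N$, then $a\in L^2(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). For $m\in I_P$ let $G_m(x):=b_P(T_m^{-1}x,m)$, and let
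$$g(x,k):=\sum_{m\in I_P}\one_{k_P=m}\,G_m(T_kx).$$
Each $\one_{k_P=m}$ is a finite linear combination of sequences $\one_{t\mid k}$. Hence $g\in\CG$, and multiplication by $\one_{E_P}$ is a self-adjoint operator that preserves $\CG$. Let $a'$ be the projection of $a$ onto $\CG$. Then $a'\one_{E_P}$ is the projection of $a\one_{E_P}$.

For $m\in I_P$ and $n\in R_P$ we have $g^{(n)}(x,m)=b_P(x,m)$. The identity in \eqref{E:typical} now gives
$$
\norm{(a-a')\rho_P^{1/2}}^2\leq\norm{(a-g)\rho_P^{1/2}}^2=\LL_{n\in R_P}[a^{(n)}-b_P]_P^2.
$$
The left side tends to $\norm{a-a'}^2$.

We prove (ii). For every $b\in\CH$ we have $\norm b^2=\sum_m\norm{b\one_{k_P=m}}^2$, where $m$ runs over the $P$-smooth numbers. This is clear for arrays and extends by density. If $b^{(t)}=b$ for all $t$, then \eqref{E:smoothpart} gives $\norm{b\one_{k_P=m}}^2=m^{-1}\norm{b\one_{R_P}}^2$. Since $\sum_m1/m=1/\sigma_P$, it follows that
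$$\norm{b\one_{k_P=m}}^2=\frac{\sigma_P}m\norm b^2.$$

Now let $g$ be a finite sum of arrays $\one_{t\mid k}G(T_kx)$, and let $P$ exceed every $t$ that occurs. On the set $\{k_P=m\}$, the array $g$ agrees with some $G_m\in L^\infty(\mu)$. Taking $b=a-G_m$, we get
$$
\norm{a-g}^2=\sum_m\frac{\sigma_P}m\norm{a-G_m}^2\geq\dist(a,L^2(\mu))^2.
$$
The left side can be made arbitrarily small.
\end{proof}

\begin{proposition}\label{P:factor}
There is a factor $\CZ_s$ such that $\CN\cap L^2(\mu)=L^2(\CZ_s)$ and $\Pi F=\E(F|\CZ_s)$ for all $F\in L^2(\mu)$.
\end{proposition}

\begin{proof}
Let $F\in L^\infty(\mu)$ and $\ve>0$. Choose a nil-array $\psi$ with $\norm{\Pi F-\psi}\leq\ve$. By Lemma~\ref{L:descent} we have $\norm{F-\psi}^2\leq\delta(F)+\ve^2$. Then \eqref{E:typical} gives, as $P\to\infty$,
$$\LL_{n\in R_P}[F-\psi^{(n)}]_P^2\leq\delta(F)+\ve^2+o(1).$$
In particular, we can choose $n'=n'(P)$ with $[F-\psi^{(n')}]_P^2\leq\delta(F)+\ve^2+o(1)$.

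The nil-arrays $(\psi^{(n)}+\psi^{(n')})/2$ have complexity bounded independently of $n$ and $n'$. By \eqref{E:window} and the definition of $\delta(F)$, we have, uniformly in $n$,
$$\big[F-\tfrac12(\psi^{(n)}+\psi^{(n')})\big]_P^2\geq\delta(F)-o(1).$$
The parallelogram law gives
$$\LL_{n\in R_P}[\psi^{(n)}-\psi^{(n')}]_P^2\leq4\ve^2+o(1).$$
By Lemma~\ref{L:rigidity}(i) we have $\dist(\psi,\CG)\leq2\ve$. As $\ve$ is arbitrary, $\Pi F\in\CG$. Now \eqref{E:invariant} and Lemma~\ref{L:rigidity}(ii) show that $\Pi F\in L^2(\mu)$.

The closed subspace $\CN\cap L^2(\mu)$ contains the constants. By (N2) it is stable under conjugation and under taking the maximum of two real functions. It is therefore $L^2(\CZ_s)$ for some $\sigma$-algebra $\CZ_s$. The substitution $x\mapsto T_rx$ preserves nil-arrays, so $\CZ_s$ is a factor. Since $\Pi$ maps $L^2(\mu)$ into $L^2(\CZ_s)\subset\CN$, it agrees there with the conditional expectation.
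\end{proof}

\subsection{Equidistribution along rays}
For arrays $a_j$, we write $\Lambda_M(a_0,\ldots,a_\ell)$ for the integral over $x$ of \eqref{E:Lambda}, evaluated at the sequences $a_j(x,\cdot)$. In the next result the forms need not be independent, and no relation between $M$ and $P$ is assumed. The central step of the proof adapts the Type~I estimate of B.~Green and T.~Tao~\cite[Section~3]{GT12b}.

\begin{proposition}\label{P:rays}
Fix the forms $L_j$, the weight $V$, and $D$. As $M,P\to\infty$, we have
$$
\LL_{n\in R_P}\Lambda_M(\psi_0^{(n)},\ldots,\psi_\ell^{(n)})=\LL_N\Lambda_N(\psi_0,\ldots,\psi_\ell)+o(1),
$$
uniformly over nil-arrays $\psi_0,\ldots,\psi_\ell$ of complexity $D$.
\end{proposition}

\begin{proof}
By approximation, we can assume that $V$ is continuous and has compact support in the open cone where all the forms are positive. For a nilsequence $\phi$ on $\Z^d$ put
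\begin{align*}
A(\phi)&:=\lE_{n\sim N,\,n\in R_P}\,M^{-d}\sum_mV(m/M)\,\phi(nm),\\
B(\phi)&:=\lE_{n\sim N}\,(nM)^{-d}\sum_kV(k/(nM))\,\phi(k).
\end{align*}
We claim that for every complexity bound,
\begin{equation}\label{E:AB}
\lim_{M,P\to\infty}\limsup_{N\to\infty}\sup_\phi|A(\phi)-B(\phi)|=0,
\end{equation}
the supremum being over the nilsequences that obey this bound.

The claim implies the proposition. Indeed, on the points that occur in $A$ and $B$, each form has size comparable to $MN$. So on these points $\prod_j\psi_j(x,L_j(k))$ agrees with a nilsequence of bounded complexity. We apply \eqref{E:AB}, integrate in $x$, and take the mean $\LL_N$. This gives the assertion with $\LL_n\Lambda_{nM}$ on the right. Finally, $\LL_n\Lambda_{nM}=\LL_n\Lambda_n$, because $\Lambda_{N'}-\Lambda_N\to0$ when $N\to\infty$ and $N'/N\to1$.

Suppose that \eqref{E:AB} fails. Then $|A(\phi)-B(\phi)|\geq c>0$ along a sequence of parameters for which $M,P\to\infty$ and $N$ is as large as we wish in terms of $M$ and $P$. We can assume that $\phi(k)=\Phi(g(k)\Gamma)$ on a fixed nilmanifold, with $\Phi$ of bounded Lipschitz norm. We suppress the index of the sequence, and pass to subsequences freely.

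Let $Y:=MN$, and factor $g=\epsilon g'\gamma$ at scale $Y$ by Theorem~\ref{T:GT}(ii). Let $q$ be a period of $\gamma(k)\Gamma$. For each $m$, the sequence $n\mapsto\phi(nm)$ has bounded complexity. By Lemma~\ref{L:rough}, we can therefore replace $R_P$ in $A(\phi)$ by $R_w$, for a large fixed $w\geq q$, at a cost of at most $c/2$.

For each of the finitely many values $\gamma\Gamma$, the orbit $X_\gamma:=G'\gamma\Gamma/\Gamma$ is a quotient of $G'$ by a lattice commensurable with $G'\cap\Gamma$. Hence
\begin{equation}\label{E:irrational}
\norm{\eta\circ g'}_{C^\infty[Y]}\to\infty
\end{equation}
for every non-trivial horizontal character $\eta$ of $X_\gamma$. By Theorem~\ref{T:GT}(i), the points $g'(k)\gamma\Gamma$ equidistribute in $X_\gamma$ when $k$ runs over a residue class modulo $q$ in a cube of side $\asymp Y$ within distance $O(Y)$ of the origin.

We show next that the points $g'(nm)\gamma\Gamma$ equidistribute in $X_\gamma$ as well. Here $m$ and $n$ run over residue classes to fixed moduli, in a cube of side $\asymp M$ and an interval of length $\asymp N$, within distance $O(M)$ and $O(N)$ of the origin.

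Suppose not. Then for $\gg M^d$ values of $m$ the average over $n$ alone fails to equidistribute. Apply Theorem~\ref{T:GT}(i) in the variable $n$, and use the pigeonhole principle. We obtain a fixed non-trivial $\eta$ such that, for $\gg M^d$ values of $m$,
$$\dist(\pi_j(m),\Z)\ll N^{-j}\qquad(1\leq j\leq s),$$
where $\pi_j$ is the homogeneous part of degree $j$ of $\eta\circ g'$.

In particular, $\pi_j(m)$ is not equidistributed modulo $1$. We apply Theorem~\ref{T:GT}(i) on the circle and replace $\eta$ by a fixed multiple. Then $\pi_j$ is the sum of a polynomial with integer coefficients and a homogeneous polynomial $r_j$ with coefficients $O(M^{-j})$. The latter is bounded on the cube. So there is an integer $z$ such that $r_j(m)-z=O(N^{-j})$ for $\gg M^d$ values of $m$.

It follows that all coefficients of $v\mapsto r_j(Mv)-z$ are $O(N^{-j})$. Otherwise we could divide by the largest coefficient and pass to a limit, obtaining a non-zero polynomial that vanishes on a set of positive measure. Hence the coefficients of $r_j$ are $O(Y^{-j})$ for every $j$, contradicting \eqref{E:irrational}.

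We now divide the ranges of $m$, $n$, and $k$ into small cubes and residue classes. On each piece $\gamma\Gamma$ is constant and $\epsilon$ is nearly constant. The two equidistribution statements show that, with an error $o(1)$, we can replace $\phi$ in both $A$ and $B$ by
$$\phi_0(k):=\int_{X_{\gamma(k)}}\Phi(\epsilon(k)y)\,dy.$$
For $k\equiv a\pmod q$ we have $\phi_0(k)=\theta_a(k/Y)$, where the functions $\theta_a$ have bounded Lipschitz norm. Every $n\in R_w$ is invertible modulo $q$, so $nm$ is equidistributed modulo $q$ as $m$ varies. Consequently both $A(\phi_0)$ and $B(\phi_0)$ are equal to
$$\lE_{n\sim N}\int_{\R^d}V(v)\,\E_{a\in(\Z/q\Z)^d}\,\theta_a(nv/N)\,dv+o(1).$$
This contradicts the choice of $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:structure}}
The following notion expresses that one nil-array describes a given array at all large scales.

\begin{definition}
An array $a$ is \emph{regular} if for every $\ve>0$ there is a nil-array $\psi$ such that $\norm{a-\psi}\leq\ve$ and, for every $C\geq1$,
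\begin{equation}\label{E:regular}
\limsup_{P\to\infty}\ \sup_{P^{1/3}/C\leq M\leq CP^{2/3}}\ \LL_{n\in R_P}\norm{a-\psi^{(n)}}_M^2\leq\ve^2.
\end{equation}
\end{definition}

By truncation, $\psi$ can be taken to have the same bound as $a$. The regular arrays form a vector space. This space is stable under multiplication by $\one_{t\mid k}$, since for $n\in R_P$ and $P\geq t$ the conditions $t\mid nk$ and $t\mid k$ are equivalent.

\begin{proposition}\label{P:regular}
Every $F\in L^\infty(\CZ_s)$ is regular.
\end{proposition}

\begin{proof}
We can assume that $|F|\leq1$. Let $0<\ve<1$, and choose a nil-array $\psi$ with $|\psi|\leq1$ and $\norm{F-\psi}\leq\ve$. Let $u:=Q_{F-\psi}$, so that $0\leq u\leq4$ and $\LL u\leq\ve^2$. We show that the left side of \eqref{E:regular} is $O(\ve)$, with an absolute implied constant. In the range considered, $2M\leq P$ and $\log P\leq4\log M$ when $P$ is large.

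Put
$$v(k):=\frac1{\log2M}\sum_{p\mid k,\ p\leq M/\log M}\log p.$$
On $[2M]$ we have $v\leq1$, and the mean of $v$ is $1-o(1)$ by Mertens' estimate. Therefore, uniformly in $n$,
\begin{equation}\label{E:Chebyshev}
\norm{F-\psi^{(n)}}_M^2\ll\frac1M\sum_{m\leq2M}u(mn)\ll\frac1{M\log M}\sum_{p\leq M/\log M}\log p\sum_{l\leq2M/p}u(pln)+o(1).
\end{equation}
Since $F^{(p)}=F$, we have
$$u(pk)=Q_{F-\psi^{(p)}}(k)\leq2u(k)+2Q_{\psi-\psi^{(p)}}(k).$$
We insert this in \eqref{E:Chebyshev} and take the mean over $n\in R_P$.

For the first term, we sum over $p$ using Chebyshev's bound $\sum_{p\leq y}\log p\ll y$. By Lemma~\ref{L:Daboussi}(i), its contribution is
$$\ll\frac1{\log M}\sum_{l\leq2M}\frac1l\,\LL_{n\in R_P}u(ln)\ll\ve^2.$$

For the second term, note that the nil-arrays $|\psi-\psi^{(p)}|^2$ have complexity bounded independently of $p$, and that $2M/p\geq\log M$. Proposition~\ref{P:rays}, with $d=1$ and $V=\one_{(0,1]}$, gives uniformly in $p$
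$$\LL_{n\in R_P}\E_{l\in[2M/p]}Q_{\psi-\psi^{(p)}}(ln)=\norm{\psi-\psi^{(p)}}^2+o(1).$$
By \eqref{E:dilation},
$$\norm{\psi-\psi^{(p)}}^2\leq2\ve^2+2\norm{F-\psi^{(p)}}^2=2\ve^2+2p\,\LL_k\big(\one_{p\mid k}\,u(k)\big).$$
Summing with the weights $\log p/(p\log M)$, we find that the second term contributes $\ll\ve^2+\LL(uv)+o(1)$.

Finally, expanding the square gives $\LL v^2\ll1$. By the Cauchy--Schwarz inequality, $\LL(uv)\ll(\LL u^2)^{1/2}\ll\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
We can assume that $|F|\leq1$.

We start with (ii). Let $F$ be $\CZ_s$-measurable and let $\ve>0$. Choose $\psi$ as in \eqref{E:regular}, with $|\psi|\leq1$, and choose $J$ with $2^{-J}\leq\ve^2$. For large $N$, apply \eqref{E:regular} with $P=N^2$ and $M=2^{-j}N$, $1\leq j\leq J$. We find $n$ such that
$$\sum_{j=1}^J2^{-j}\norm{F-\psi^{(n)}}_{2^{-j}N}^2\leq2\ve^2.$$
On $(2^{-J}N,N]$, the sequence $\psi^{(n)}(x,\cdot)$ agrees with a nilsequence bounded by $1$ whose complexity does not depend on $x$, $n$, or $N$. This gives the required approximation, with error $O(\ve^2)$.

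Conversely, if the approximation holds along a sequence of $N$, then $\delta(F)=0$. By Lemma~\ref{L:descent} and Proposition~\ref{P:factor}, the function $F$ is $\CZ_s$-measurable.

We turn to (i). If $\E(F|\CZ_s)=0$, then the same two results give $\delta(F)=\norm F^2$. Let $\phi\in\Nil_D$ be bounded by $1$, and let $z:=\lE_{k\sim M}F_x(k)\overline{\phi(k)}$. Subtracting $z\phi$ from $F_x$ lowers the mean square on $(M,2M]$ by at least $|z|^2$. Hence, for every $D$,
$$
\int\sup_{\phi\in\Nil_D,\,|\phi|\leq1}\big|\lE_{k\sim M}F_x(k)\overline{\phi(k)}\big|^2\,d\mu(x)\leq\norm F^2-d_D(M)\longrightarrow0.
$$
Splitting $[N]$ into dyadic blocks and using (N3), we get the same conclusion for the averages $\E_{k\in[N]}$. Theorem~\ref{T:inverse}(i) now shows that $\norm{F_x}_{U^{s+1}[N]}\to0$ in measure, and hence in $L^1(\mu)$.

Suppose finally that $G:=\E(F|\CZ_s)\neq0$. For every $N$,
$$\int\E_{n\in[N]}F_x(n)\overline{G_x(n)}\,d\mu(x)=\norm G^2.$$
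Apply (ii) to $G$. For all large $N$, and all $x$ in a set of measure bounded away from $0$, the sequence $F_x$ has correlation bounded away from $0$ with a nilsequence of bounded complexity. By Theorem~\ref{T:inverse}(ii), the integral in (i) has positive lower limit.
\end{proof}

\subsection{Proof of Theorem~\ref{T:convergence}}
We first show that regular arrays are almost periodic in a suitable sense.

\begin{lemma}\label{L:periodic}
Suppose that $\CX=\CZ_s$, and let $a$ be a regular array. For every $\ve>0$ there is a periodic sequence $S'\colon\N\to L^2(\mu)$ such that
$$\limsup_{M\to\infty}\lE_{k\sim M}\norm{a(T_k^{-1}\cdot,k)-S'(k)}_{L^2(\mu)}^2\leq\ve^2.$$
\end{lemma}

\begin{proof}
For a nil-array $\psi$, Proposition~\ref{P:rays} gives $\LL_{n\in R_P}\norm{\psi^{(n)}}_M^2\to\norm\psi^2$ as $M,P\to\infty$. Combining this with \eqref{E:regular} for $P=M^2$, we see that
\begin{equation}\label{E:allscales}
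\lim_{M\to\infty}\norm b_M=\norm b\quad\text{for every regular array }b.
\end{equation}

Next, let $\psi$ be associated with $a$ and $\ve$ as in \eqref{E:regular}. By \eqref{E:window},
$$\LL_{n\in R_P}[\psi^{(n)}-a]_P^2\leq\ve^2+o(1).$$
Lemma~\ref{L:rigidity}(i) gives $\dist(\psi,\CG)\leq\ve$, so $\dist(a,\CG)\leq2\ve$. As $\ve$ is arbitrary, $a\in\CG$.

Choose a finite sum $g(x,k)=\sum_i\one_{t_i\mid k}\,G_i(T_kx)$, with bounded $G_i$, such that $\norm{a-g}\leq\ve$. By Proposition~\ref{P:regular}, the array $a-g$ is regular. Apply \eqref{E:allscales} to it, and take $S'(k):=\sum_i\one_{t_i\mid k}\,G_i$.
\end{proof}

Let $d\geq2$, and write points of $\Z^d$ as $(l,h)$ with $l\in\Z$ and $h\in\Z^{d-1}$. Suppose that the forms $l,L_1,\ldots,L_\ell$ are pairwise independent, and take $s\geq\ell$. Let $B\subset\R^{d-1}$ be a bounded box such that all the functions $L_j(1,\cdot)$ are positive on its closure. For arrays $a_1,\ldots,a_\ell$ we define the array
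$$\Delta(a)(x,l):=l^{1-d}\sum_{h\in lB\cap\Z^{d-1}}\prod_{j=1}^\ell a_j(x,L_j(l,h)).$$

When $l\sim M$ and $h\in lB$, the value $L_j(l,h)$ lies in $[M/C,CM]$ for a fixed $C$, and each value is taken $O(M^{d-1})$ times. So for arrays bounded by $1$,
\begin{equation}\label{E:Lipschitz}
\norm{\Delta(a)-\Delta(b)}_M^2\ll\sum_{j=1}^\ell\frac1M\sum_{M/C\leq k\leq CM}Q_{a_j-b_j}(k).
\end{equation}
From now on, implied constants may depend on $B$ and on the forms.

\begin{proposition}\label{P:dual}
If $F_1,\ldots,F_\ell\in L^\infty(\CZ_s)$, then $\Delta(F):=\Delta(F_1,\ldots,F_\ell)$ is regular.
\end{proposition}

\begin{proof}
We can assume that all $F_j$ are bounded by $1$.

We show first that $\Delta(F)\in\CN$. Let $\ve,\kappa>0$. Choose a nil-array $\chi$, with the same bound as $\Delta(F)$, such that
$$\norm{\Delta(F)-\chi}^2\leq\dist(\Delta(F),\CN)^2+\ve^2.$$
The array $a:=\Delta(F)-\chi$ is bounded independently of $\ve$, and $|\langle a,\phi\rangle|\leq\ve\norm\phi$ for all $\phi\in\CN$.

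Call a pair $(x,i)$ \emph{bad} if
$$\big|\lE_{l\sim2^i}a(x,l)\,\overline{\Delta(F)(x,l)}\big|>\kappa.$$
Up to an error $o(1)$, this average has the form \eqref{E:Lambda}, with $a_0$ the restriction of $a(x,\cdot)$ to the block $(2^i,2^{i+1}]$. Apply Lemma~\ref{L:vN}, Theorem~\ref{T:inverse}(i), and (N3). For every bad pair with $i$ large, we obtain $\phi_{x,i}\in\Nil_D$, bounded by $1$, such that
$$\lE_{l\sim2^i}a(x,l)\,\overline{\phi_{x,i}(l)}\geq c.$$
Here $c>0$ and $D$ depend on $\kappa$ but not on $\ve$.

Take $\phi_{x,i}=0$ for the other pairs, and glue. We get a nil-array $\phi$, bounded by $1$, with $\operatorname{Re}\langle a,\phi\rangle\geq c\beta/2$, where $\beta$ is the mean proportion of bad pairs. Hence $\beta\leq2\ve/c$, and
$$\norm a^2=\langle a,\Delta(F)\rangle-\langle a,\chi\rangle\ll\kappa+\ve/c+\ve.$$
Letting $\ve\to0$ and then $\kappa\to0$, we conclude that $\Delta(F)\in\CN$.

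Now let $\ve>0$, and choose a nil-array $\chi$ with $\norm{\Delta(F)-\chi}\leq\ve$. By Proposition~\ref{P:regular}, there are nil-arrays $\psi_j$, bounded by $1$, associated with $F_j$ and $\ve$ as in the definition of regularity. Write $\Delta(\psi^{(n)})$ for $\Delta(\psi_1^{(n)},\ldots,\psi_\ell^{(n)})$. From \eqref{E:Lipschitz} we get $\norm{\Delta(F)-\Delta(\psi)}\ll\ve$. We also get, for $M$ and $P$ in the range of \eqref{E:regular},
\begin{equation}\label{E:dual1}
\LL_{n\in R_P}\norm{\Delta(F)-\Delta(\psi^{(n)})}_M^2\ll\ve^2+o(1).
\end{equation}

Expand the square in $\norm{\Delta(\psi^{(n)})-\chi^{(n)}}_M^2$. Up to $o(1)$, the result is a sum of four expressions $\Lambda_M$, in the variables $l$, $(l,h)$, or $(l,h,h')$. They are evaluated at the arrays $\psi_j^{(n)}$, $\chi^{(n)}$, and their conjugates. Their weights are fixed Riemann integrable functions that vanish unless $l\sim M$ and $h,h'\in lB$. Apply Proposition~\ref{P:rays} to each expression and recombine. This gives
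\begin{equation}\label{E:dual2}
\LL_{n\in R_P}\norm{\Delta(\psi^{(n)})-\chi^{(n)}}_M^2=\LL_N\norm{\Delta(\psi)-\chi}_N^2+o(1)\ll\ve^2+o(1).
\end{equation}
By \eqref{E:dual1} and \eqref{E:dual2}, the nil-array $\chi$ satisfies \eqref{E:regular} for $\Delta(F)$, with $O(\ve)$ in place of $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convergence}]
If $L_j=rL_i$ with $r\in\Q_+$, then $T_{L_j/L_0}F_j=T_{L_i/L_0}(T_rF_j)$. So we can merge proportional forms, and take the factors with $L_j$ proportional to $L_0$ out of the average. If no factor remains, there is nothing to prove. Otherwise we can assume that $d\geq2$ and that $L_0,\ldots,L_\ell$ are pairwise independent.

After a change of variables in $\mathrm{GL}_d(\Z)$ we have $L_0(l,h)=cl$ for some $c\in\N$. Replacing each $F_j$ by $T_{1/c}F_j$, we can assume that $c=1$.

Up to a set of arbitrarily small volume, $\Omega$ is a finite disjoint union of sets
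$$\{(l,h)\colon\alpha<l\leq\beta,\ h\in lB\},$$
where $0<\alpha<\beta$ and $B$ is a box as above. It is therefore enough to prove the convergence in $L^2(\mu)$ of
\begin{equation}\label{E:slices}
N^{-d}\sum_{\alpha N<l\leq\beta N}l^{d-1}S(l),\qquad\text{where }S(l):=l^{1-d}\sum_{h\in lB\cap\Z^{d-1}}\prod_{j=1}^\ell T_{L_j(l,h)/l}F_j.
\end{equation}
Note that $S(l)=\Delta(F)(T_l^{-1}\cdot,l)$, so that $\lE_{l\sim M}\norm{S(l)}_{L^2(\mu)}^2=\norm{\Delta(F)}_M^2$.

The last quantity is, up to $o(1)$, an expression $\Lambda_M(\overline{\Delta(F)},F_1,\ldots,F_\ell)$ for the forms $l,L_1,\ldots,L_\ell$. If $\E(F_j|\CZ_s)=0$ for some $j$, then it tends to $0$, by Lemma~\ref{L:vN} and Theorem~\ref{T:structure}(i). By multilinearity, we can thus assume that all $F_j$ are $\CZ_s$-measurable. We can also replace $\CX$ by $\CZ_s$, because the characterization in Theorem~\ref{T:structure}(ii) is unaffected by this change.

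By Proposition~\ref{P:dual} and Lemma~\ref{L:periodic}, the sequence $S$ can be approximated arbitrarily well, in mean square on all large dyadic blocks, by periodic sequences $S'$. For periodic $S'$ the averages \eqref{E:slices} converge. Hence for $S$ they form a Cauchy sequence in $L^2(\mu)$.
\end{proof}

\subsection{Proof of Corollary~\ref{C:limits} and Theorem~\ref{T:mixing}}

\begin{proof}[Proof of Corollary~\ref{C:limits}]
Pairing the averages in Theorem~\ref{T:convergence} with $F_0$ shows that
$$\E_{m\in N\Omega\cap\Z^d}\int\prod_{j=0}^\ell T_{L_j(m)}F_j\,d\mu$$
converges. The functions in the corollary are uniformly bounded, and each of their mixed moments has this form, with a power of $\Omega$ in place of $\Omega$. This proves convergence in distribution. The integral of $\norm{F_x}_{U^{s+1}[N]}^{2^{s+1}}$ also has this form, for the forms $n+\omega\cdot h$ and the convex set on which they all lie in $(0,1]$.
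\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mixing}]
Let $\nu$ be the spectral measure of $F$. It lives on the compact group of completely multiplicative functions of modulus $1$, and for every sequence $\phi$ we have
$$\norm{\E_{n\in[N]}\phi(n)T_nF}_{L^2(\mu)}^2=\int|\E_{n\in[N]}\phi(n)f(n)|^2\,d\nu(f).$$
Take $\phi$ to be a Dirichlet character. Aperiodicity of $F$ and Theorem~\ref{T:multiplicative}(i) show that $f\phi$ has mean zero for $\nu$-almost every $f$. By Theorem~\ref{T:multiplicative}(ii), Theorem~\ref{T:inverse}(ii), and dominated convergence, it follows that for every $D$
$$\sup_{\phi\in\Nil_D}\norm{\E_{n\in[N]}\overline{\phi(n)}\,T_nF}_{L^2(\mu)}\to0.$$
Now approximate the sequences $F_y$, $y\in X$, by nilsequences, using Theorem~\ref{T:structure}(ii). We obtain
$$\iint\big|\E_{n\in[N]}F_x(n)\overline{F_y(n)}\big|^2\,d\mu(x)\,d\mu(y)\to0.$$
Expanding the square gives the first assertion.

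For the second assertion, note that conditional expectation onto a factor commutes with the action. So if a function is aperiodic, then so is its conditional expectation onto $\CZ_s$, and the first assertion applies to the latter.
\end{proof}

\subsection{Proof of Theorem~\ref{T:divergence}}
Let $v_p$ be the $p$-adic valuation. Given real numbers $\theta_{\{p,q,t\}}$, indexed by the sets of three distinct primes, define the cubic form
$$c(r):=\sum_{\{p,q,t\}}\theta_{\{p,q,t\}}\,v_p(r)v_q(r)v_t(r),\qquad r\in\Q_+.$$

Let $K$ be the compact group of polynomial maps $\Q_+\to\R/\Z$ of degree at most $2$. Let $X:=c+K$, with the measure inherited from the Haar measure of $K$. The translations $(T_rx)(r'):=x(rr')$ act on $X$ by affine automorphisms, and so define a multiplicative action. Put $F(x):=\e(x(1))$ and $(F_0,F_1,F_2,F_3):=(\overline F,F^3,\overline F^3,F)$. Taking a third difference, we find that for all $r\in\Q_+$
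$$F_0\cdot T_rF_1\cdot T_{r^2}F_2\cdot T_{r^3}F_3=\e(6c(r)).$$
It remains to choose the coefficients so that
$$a_N:=\E_{m,n\in[N]}\e\big(6c(R(m,n))\big)$$
diverges. Note that $a_N$ depends only on the coefficients whose three primes are at most $2N$.

Fix a large $N$, and call a prime \emph{large} if it exceeds $N^{0.7}$. An integer in $[2N]$ has at most one large prime factor, counted with multiplicity. Call $(m,n)\in[N]^2$ \emph{good} if $m$, $n$, and $m+n$ are divisible by distinct large primes $p$, $q$, and $t$. In this case the product of the three valuations of $R(m,n)$ is $-2$. If the pair is not good, then $R(m,n)$ involves at most two large primes.

The set $\{p,q,t\}$ determines $R(m,n)$. Indeed, a good pair gives an integer vector orthogonal to $(p,q,t)$, with entries of size at most $2N^{0.3}$. The cross product of two such vectors is an integer multiple of $(p,q,t)$ and has entries of size at most $8N^{0.6}$, so it is zero. Thus the set $\{m,n,m+n\}$ is determined up to scaling, and this determines $R(m,n)$.

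The proportion of good pairs tends to $\kappa:=(\log(10/7))^3$. To see this, let $f$ be the indicator function of the integers without large prime factors, which is multiplicative. By Mertens' estimate, $1-f$ has mean $\log(10/7)+o(1)$ on every progression in $[2N]$ with fixed step and length $\gg N$. Together with Theorem~\ref{T:multiplicative}(iii), this shows that the Fourier coefficients of $1-f-\log(10/7)$ on $[2N]$ tend to $0$ uniformly. So its $U^2[2N]$-norm tends to $0$, and Lemma~\ref{L:vN} applies to the forms $m$, $n$, $m+n$. The pairs for which $m$ and $n$ share a large prime factor are negligible.

Choose $N_i$ increasing so fast that $N_{i+1}^{0.7}>2N_i$. At stage $i$ we choose the coefficients whose three primes lie in $(N_i^{0.7},2N_i]$. Coefficients that belong to no stage are set equal to $0$. The choice at stage $i$ does not affect $a_{N_j}$ for $j<i$, nor the terms of $a_{N_i}$ that come from pairs that are not good.

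Each good pair involves exactly one of the new coefficients, and pairs that involve the same coefficient have the same value of $R$. We can therefore make all the good terms equal to $1$, or all equal to $-1$. The two resulting values of $a_{N_i}$ differ by $2\kappa+o(1)$. Choosing the one farther from $a_{N_{i-1}}$, we get $|a_{N_i}-a_{N_{i-1}}|\geq\kappa/2$ for all large $i$. This completes the proof.\qed

\end{document}
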